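# Depression of the Low Field Transition in the Mixed State: A Bound for the Frustrated 3D XY Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the temperature $T_\ell$ at which the uniformly frustrated 3D XY model loses phase coherence along the field. The only input is the zero-field susceptibility $\chi$. We prove that phase correlations decay exponentially, and the helicity modulus $\gamma_{zz}$ vanishes, at any temperature within a relative distance $c\sin^2(\pi f)/(1+\ln\chi)^q$ below one at which $\chi$ is finite. If $\chi$ diverges no faster than a power at the zero-field transition $T_{XY}$, every non-integer flux $f$ therefore lowers the transition strictly, and $T_{XY}-T_\ell\ge c f^2/|\ln f|^q$ at low fields. The proof trades the frustration of a small block of the lattice for a reduction of its couplings.

## I. Introduction

In clean high-$T_c$ crystals the vortex lattice melts along a first-order line that approaches the zero-field transition as the field is removed [1]. The standard model of this regime is the uniformly frustrated 3D XY model.

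Simulations by Li and Teitel [2] suggested that coherence along the field outlives the lattice. Ryu and Stroud [3] examined this on a stacked triangular grid at low flux $f$. They found that $\gamma_{zz}$ vanishes at a temperature $T_\ell$ above the melting temperature $T_m$, and that $T_\ell$ follows the specific heat maximum, with $T_{XY}-T_\ell\sim f^{3/4}$. Larger simulations favor a single transition, $T_\ell=T_m$ [4,5]. The power $3/4$ agrees with the scaling prediction $1/(2\nu)$ [6].

All of these accounts place $T_\ell$ strictly below $T_{XY}$, on numerical evidence or on a scaling ansatz for the field dependence. To our knowledge, the best proved statement is the inequality of Messager, Miracle-Solé and Pfister [7], that frustration cannot increase phase correlations. It gives $T_\ell\le T_{XY}$, contains no dependence on $f$, and allows coherence to survive up to $T_{XY}$.

In this paper we prove a bound that depends on $f$, for the Hamiltonian of Ref. [3] with arbitrary anisotropy. The bound is unconditional. To turn it into a strict shift of $T_\ell$ we use one property of the *zero-field* model: its susceptibility exponent is finite. This is part of the accepted critical behavior, with measured exponent about $1.32$ [8], but it has not been proved. We assume nothing about the system in a field. Our lower bound on the shift, $f^2$ up to logarithms, is smaller than the expected $f^{3/4}$.

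Section II defines the model and states the result. Section III collects the zero-field input. Section IV treats one frustrated block, and Section V the full lattice. A discussion and a comparison with other work follow.

## II. Model

### A. Hamiltonian and Thermodynamics

The sites are $x=x_1e_1+x_2e_2+x_3e_3$, and $\|x\|=\max_i|x_i|$. Bonds along $\pm e_1,\pm e_2,\pm(e_1-e_2)$ have coupling $J_e=J>0$. Vertical bonds, along $\pm e_3$, have $J_e=J_z>0$. On an $L\times L\times L_z$ torus,

$$
\mathcal H=-\sum_{e=\langle xy\rangle}J_e\cos(\theta_x-\theta_y-A_{xy}). \tag{1}
$$

The gauge field vanishes on vertical bonds, is the same in all layers, and has circulation $2\pi f$ (mod $2\pi$) around each elementary triangle. We put $k_B=1$ and $\sigma=|\sin\pi f|$, and assume $\sigma>0$. The letters $c,C$ denote positive constants that depend only on $J_z/J$ and may change from line to line.

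The phase correlation is $G_f(x,y)=\langle e^{i(\theta_x-\theta_y)}\rangle$. A *seam* is the set of vertical bonds between two adjacent layers. If $Z_f(\Delta)$ is the partition function with a twist $\Delta$ on one seam, then

$$
\gamma_{zz}=-\frac{TL_z}{L^2}\,(\ln Z_f)''(0). \tag{2}
$$

Let $\chi(T)=\sum_xG_0(0,x;T)$ in the infinite-volume limit with free boundaries. We define $T_{XY}=\inf\{T:\chi(T)<\infty\}$, which is finite and positive [9]. We define $T_\ell(f)$ as the lowest temperature above which $G_f$ decays exponentially and $\gamma_{zz}\to0$ as $L,L_z\to\infty$ at fixed ratio. Using either criterion alone could only lower $T_\ell$.

**Theorem.** *There are constants $c,C,q>0$, depending only on $J_z/J$, with the following property. Let $T_{XY}<T'\le2T_{XY}$ and $\chi'=\chi(T')$, and suppose that*

$$
0\le 1-\frac{T}{T'}\le\frac{c\,\sigma^2}{(1+\ln\chi')^{q}}. \tag{3}
$$

*Then at temperature $T$, on every torus with $L,L_z\ge C\chi'$,*

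$$
|G_f(x,y)|\le2e^{-c\|x-y\|/\chi'},\qquad 0\le\gamma_{zz}\le CJL^2L_z\,e^{-cL_z/\chi'} . \tag{4}
$$

**Corollary.** *Suppose that for some finite $\gamma_\chi$,*

$$
\chi(T)\le \text{const}\times(T-T_{XY})^{-\gamma_\chi}\qquad (T_{XY}<T\le 2T_{XY}). \tag{5}
$$

*Then there is $c_1>0$ such that for every non-integer $f$,*

$$
T_\ell(f)\le T_{XY}\Big[1-\frac{c_1\sigma^2}{\ln^q(4/\sigma)}\Big]. \tag{6}
$$

### B. Duplicated Variables

We use the construction of Refs. [7,10]. System 1 is unfrustrated, with phases $\theta$ and dimensionless couplings $\kappa_e$. System 2 has phases $\theta'$, couplings $\lambda_e$ and gauge field $A$. The substitution $\theta=\alpha-\beta$, $\theta'=\alpha+\beta$ preserves the uniform measure. For $e=\langle xy\rangle$ set

$$
a_e=\alpha_x-\alpha_y-\tfrac12A_{xy},\qquad b_e=\beta_x-\beta_y-\tfrac12A_{xy}.
$$

The joint Boltzmann factor of the bond is then

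$$
\exp\big[u_e\cos a_e\cos b_e+v_e\sin a_e\sin b_e\big],\qquad u_e=\kappa_e+\lambda_e,\quad v_e=\kappa_e-\lambda_e. \tag{7}
$$

Call a continuous symmetric kernel $\mathcal K(\alpha,\beta)$ *positive* if $\iint h(\alpha)\mathcal K(\alpha,\beta)h(\beta)\ge0$ for all real continuous $h$. Sums and pointwise products of positive kernels are positive. Expanding the exponential shows that (7) is positive if $v_e\ge0$.

For any angle $\psi$,

$$
\cos(\theta_x-\theta_y)-\cos(\theta'_x-\theta'_y-\psi)=2\sin(\alpha_x-\alpha_y-\tfrac\psi2)\sin(\beta_x-\beta_y-\tfrac\psi2).
$$

Suppose the joint weight is a positive kernel after some sites other than $x,y$ have been integrated out. Averaging this identity and optimizing over $\psi$ gives

$$
|G^{(2)}(x,y)|\le G^{(1)}(x,y). \tag{8}
$$

For $\kappa_e\ge\lambda_e$ this is the inequality of Ref. [7]. Our task is to keep (8) when some $\kappa_e$ are *smaller* than $\lambda_e$.

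## III. Zero-Field XY Model: $f=0$

We need two known facts. Both hold on any finite graph with nonnegative couplings.

(i) $G(x,y)$ is nonnegative and nondecreasing in each coupling (Ginibre [10]).

(ii) Let $S$ be a set of sites with $x\in S$ and $y\notin S$. Let $\partial S\subset S$ contain every site of $S$ with a neighbor outside $S$, and let $G^S$ be the correlation with only the bonds inside $S$ retained. Then (Lieb and Rivasseau [11])

$$
G(x,y)\le\sum_{b\in\partial S}G^S(x,b)\,G(b,y). \tag{9}
$$

The susceptibility enters through one length. The shells $\|b\|=n$ with $10\le n\le10+\lceil8\chi'\rceil$ are disjoint, there are more than $8\chi'$ of them, and $\chi'\ge1$. Hence there is an $\ell$ with

$$
10\le\ell\le19\chi',\qquad\sum_{\|b\|=\ell}G_0(0,b;T')\le\tfrac18. \tag{10}
$$

## IV. A Single Block

### A. Trading Frustration for Coupling

A *block* has a *core* of two adjacent sites, $y$ and $y'=y+e_1$. Its *spokes* are the 15 bonds that touch the core, and its *terminals* are the 12 neighbors of the core. Its *rim* has 10 bonds: the eight that encircle the core in its layer, and the two directly above and below $\langle yy'\rangle$.

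All $\lambda_e$ lie in a fixed interval $[\lambda_-,\lambda_+]\subset(0,\infty)$. We choose it to contain in its interior the values $J_e/T$ for $T_{XY}/2\le T\le2T_{XY}$.

**Lemma.** *There are $\rho<1$, $q_0$ and $K_0$ such that the following holds for each integer $K\ge K_0$, with $\eta=K^{-q_0}$. Let $\kappa_e=\lambda_e$ on the rim, and assume one of these two cases:*

*(a) System 2 has flux $f$, and $\kappa_e=\lambda_e-\eta\sigma^2$ on every spoke.*

*(b) $A=0$ and $0<s\le1/K$. On one spoke $e_0$ we have $\kappa_{e_0}=\lambda_{e_0}+s$, and on the others $\kappa_e=\lambda_e-\eta s$.*

*Let $\mathcal K$ be the product of (7) over the block. Let $\mathcal K^*$ be the same product with $\kappa_e=\lambda_e+1$ on all 25 bonds. Then $\mathcal K+\rho^K\mathcal K^*$, integrated over the core, is a positive kernel on the terminals.*

Thus either flux, or extra coupling on one spoke, pays for weakening the spokes. The price is a small admixture of a *strong* block.

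To begin the proof, fix a real function $h$ of the terminal angles and write $[\Phi]=\int h\,\Phi\,d\alpha$, the integral being over all 14 angles. For multi-indices $M,N$ put

$$
\Phi_{MN}=\prod_e\cos^{M_e}\!a_e\,\sin^{N_e}\!a_e,\qquad w_M=\prod_e\frac{u_e^{M_e}}{M_e!},\qquad |M|=\sum_e|M_e| .
$$

The quadratic form of $\mathcal K$ is

$$
Q=\sum_{M,N}w_M\frac{v^N}{N!}\,[\Phi_{MN}]^2, \tag{11}
$$

where $N$ is supported on the spokes. Let $Q^*$ be the form of $\mathcal K^*$. We must show that $Q+\rho^KQ^*\ge0$. The negative terms of (11) all contain sines, and we will express them through the positive terms.

### B. Eliminating the Sines

We claim that in case (a), whenever $|M|+|N|\le K$,

$$
[\Phi_{MN}]=\sum_{M'}c_{M'}[\Phi_{M'0}],\qquad |M'-M|\le|N|+C,\qquad\sum_{M'}|c_{M'}|\le\frac{2^{|N|}K^C}{\sigma}. \tag{12}
$$

In case (b) the same holds with $\sigma$ replaced by 1, if terms $[\Phi_{M'0}\sin a_{e_0}]$ are also allowed.

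Treat the $a_e$ as independent variables, and call them *physical* if they come from some $\alpha$. For signs $\tau_e=\pm1$ on the spokes, let $\tau a$ be the result of replacing $a_e$ by $\tau_ea_e$.

*Step 1: a polynomial that detects sign changes.* A *probe* is one of the following 14 paths:

- two consecutive in-plane spokes at $y$, or at $y'$ (12 paths);
- the three spokes of a vertical square containing $\langle yy'\rangle$ (2 paths).

One further bond $r$ of the block closes a probe $P$ into an elementary plaquette. Orient the bonds around this plaquette, and let $g_P$ be half the circulation of $A$. Then

$$
R_P(a)=\cos a_r-\cos\Big(g_P+\sum_{e\in P}a_e\Big)
$$

vanishes at physical $a$. If $\tau$ is not constant on $P$, then at physical $a$

$$
R_P(\tau a)=-2\sin U\sin V,\qquad U=g_P+\sum_{e\in P,\ \tau_e=1}a_e,\qquad V=\sum_{e\in P,\ \tau_e=-1}a_e. \tag{13}
$$

Let $\mathcal P(a)$ be the product of $R_P(\tau a)$ over all probes and all nonconstant sign patterns on each probe.

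The probes link all 15 spokes together. So any $\tau$ that is not constant on the spokes is nonconstant on some probe $P$, and then $\mathcal P(\tau a)$ contains the factor $R_P(a)$. Hence $\mathcal P(\tau a)=0$ for physical $a$ and nonconstant $\tau$.

*Step 2: division by $\mathcal P$.* Let $D=\partial/\partial\alpha_y+2\,\partial/\partial\alpha_{y'}$. Along a probe, $Da_e$ takes nonzero integer values. On a square probe they are $-1,-1,2$, up to an overall sign. Every nonempty proper subset of a probe therefore has a nonzero sum, so $DU$ and $DV$ in (13) are nonzero integers.

It follows that at physical $a$,

$$
\mathcal P=\sum_{|n|\le n_*}\mathcal P_n,\qquad D\mathcal P_n=in\mathcal P_n,
$$

where $n_*$ is an absolute constant. The top term arises in exactly one way, by taking the exponential of positive frequency from each sine. It is therefore a single exponential of an integer combination of spoke angles, multiplied by a constant whose modulus does not depend on $A$.

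Let $\Pi$ be the polynomial of degree $2n_*$ that equals 1 at $n_*$ and 0 at the other integers in $[-n_*,n_*]$. Then $\Pi(-iD)\mathcal P=\mathcal P_{n_*}$. Since $h$ does not depend on the core angles, integration by parts gives

$$
[\Phi_{MN}]=[\mathcal P\Psi],\qquad\Psi=\Pi(iD)\big(\Phi_{MN}/\mathcal P_{n_*}\big). \tag{14}
$$

We regard $\Psi$ as a polynomial in the $\cos a_e$ and $\sin a_e$, with $D$ acting by the chain rule.

*Step 3: symmetrization.* In case (a), take a triangle containing $\langle yy'\rangle$. Its three sides are spokes. Let $g=\pm\pi f$ (mod $\pi$) be half its circulation, and put

$$
R_0(a)=e^{i(a_1+a_2+a_3+g)}-1.
$$

At physical $a$ we have $R_0(a)=0$, whereas $R_0(-a)=e^{2ig}-1$, which has modulus $2\sigma$. This is the only place where the flux is used. Set

$$
F(a)=\mathcal P(a)\Psi(a)\,\frac{R_0(-a)}{e^{2ig}-1}.
$$

At physical $a$, $F$ equals $\mathcal P\Psi$. Moreover $F(\tau a)=0$ for every $\tau\ne1$, by Step 1 if $\tau$ is nonconstant and by the last factor if $\tau=-1$. Therefore

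$$
[\Phi_{MN}]=\Big[\sum_\tau F(\tau a)\Big].
$$

The sum is even in the sine of each spoke, and no rim sine occurs in it. Substituting $\sin^2=1-\cos^2$ leaves a polynomial in cosines alone.

In case (b), take $F=\mathcal P\Psi$ and sum only over $\tau$ with $\tau_{e_0}=1$. Each such $\tau\neq1$ is nonconstant, so the same argument applies. After the substitution, at most one factor $\sin a_{e_0}$ remains in each term.

*Step 4: size of the coefficients.* Measure a polynomial by the sum of the moduli of its coefficients. Starting from $\Phi_{MN}$, we have done three things.

- We multiplied by polynomials of bounded degree and bounded size, apart from the factor $1/\sigma$.
- We differentiated at most $2n_*$ times. Each derivative exchanges one sine with one cosine and costs a factor of at most $CK$.
- We symmetrized and eliminated squared sines. This costs at most $2^{|N|+C}$ and raises the cosine exponents by at most $|N|+C$ in total.

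Together these bounds prove (12).

### C. Positivity

Let $\delta$ be the weakening, so that $\delta=\eta\sigma^2$ in case (a) and $\delta=\eta s$ in case (b). Define

$$
Q_0=\sum_Mw_M[\Phi_{M0}]^2,\qquad Q_1=\sum_Mw_M[\Phi_{M0}\sin a_{e_0}]^2.
$$

The positive terms of (11) include $Q_0$ in case (a), and $Q_0+sQ_1$ in case (b).

First consider the negative terms with $|M|+|N|\le K$, in case (a). The exponents in (12) are at most $K+C$. Changing one of them by 1 changes $w_M$ by a factor of at most $CK$, so $w_M\le(CK)^{|N|+C}w_{M'}$. For given $N$, each $M'$ arises from at most $C^{|N|+1}$ values of $M$. Squaring (12) then gives

$$
\sum_{|M|\le K-|N|}w_M[\Phi_{MN}]^2\le(CK)^{|N|}K^C\sigma^{-2}Q_0. \tag{15}
$$

A negative term has $N_e\ge1$ on some weakened spoke. Since all $|v_e|\le1/K$, the sum of $(CK)^{|N|}|v|^N/N!$ over such $N$ is at most $C'K\delta$, for another constant $C'$. These negative terms therefore total at most $K^C\eta\,Q_0$ in absolute value. For $q_0$ large enough this is at most $Q_0$.

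In case (b) the same estimate gives $K^C\eta s(Q_0+Q_1)\le Q_0+sQ_1$.

Now consider the terms with $|M|+|N|>K$. All coefficients of $Q^*$ are positive, with $u^*_e=2\lambda_e+1$ and $v_e^*=1$. Take

$$
\rho=\frac{2\lambda_++1/2}{2\lambda_++1}.
$$

Then $u_e\le\rho u_e^*$ and $|v_e|\le\rho v_e^*$. Each remaining term of $Q$ is thus bounded in absolute value by $\rho^K$ times the corresponding term of $Q^*$. This proves the Lemma. ∎

### D. Consequences for Correlations

Take a family of blocks with no sites in common. In system 1, give each block its Boltzmann weight with couplings $\kappa$, plus $\rho^K$ times its weight with couplings $\lambda+1$. On all other bonds keep $\kappa_e=\lambda_e$. We call this the *mixed* system. By the Lemma, (8) holds for $x,y$ outside the cores.

The mixed system is a mixture of unfrustrated XY models, labeled by the set $\omega$ of strong blocks. Making a block strong changes each of 25 couplings by at most 2. Hence, whatever the states of the other blocks, it is strong with probability at most

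$$
p=e^{50}\rho^K.
$$

The correlation $G_\omega$ increases with $\omega$, by fact (i). Let $\mathbb E$ denote the average in which blocks are strong independently with probability $p$. Case (a) gives

$$
|G_f(x,y)|\le G_{\rm mix}(x,y)\le\mathbb E\,G_\omega(x,y). \tag{16}
$$

The second inequality holds for all $x,y$. Case (b), applied to a single block in any unfrustrated graph, gives for $x,y$ outside its core

$$
G_\lambda(x,y)\le G_\kappa(x,y)+p. \tag{17}
$$

## V. Finite Field

Put $\lambda_e=J_e/T$. We take $K=\lceil C(1+\ln\chi')\rceil$ with $C$ large, so that by (10) the product $\ell^5p$ is as small a constant as we wish.

Choose a maximal family of blocks with no sites in common, subject to one restriction. In Sec. V B the cores must avoid two given sites. In Sec. V C the blocks must contain no bond of two given seams. In both cases, every site lies within a bounded distance of a core.

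When no block is strong, the couplings are $\lambda_e-\eta\sigma^2$ on the spokes of the family and $\lambda_e$ elsewhere. We call these the *weak* couplings.

### A. Spreading the Reduction over All Bonds

Let $S$ be the box of radius $\ell$ about any site $x$, and let $\|b-x\|=\ell$. We show that

$$
G^S_{\rm weak}(x,b)\le G_0(x,b;T')+C\ell^3p. \tag{18}
$$

Embed $S$ in the concentric box $S'$ of radius $\ell+3$ in the infinite lattice. Give every added bond the coupling $\lambda_e-\eta\sigma^2$. By fact (i), this can only increase the correlation.

Call $\lambda_e$ minus the current coupling the *deficit* of a bond. The bonds that start with deficit $\eta\sigma^2$ are the *seeds*.

For a site $w\in S$ other than $x$ and $b$, its *level* is the least number of steps, avoiding $x$ and $b$, needed to reach an endpoint of a seed. Sites on the surface of $S$ have level 0. A detour around $x$ or $b$ adds a bounded number of steps, so all levels are at most an absolute constant $n_0$.

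Assign to each such $w$ a *parent bond*. At level 0 this is a seed touching $w$. At level $j\ge1$ it is a bond from $w$ to a site of level $j-1$. Put

$$
s_j=(\eta/3)^{j+1}\sigma^2.
$$

Now treat the sites in order of increasing level. For $w$ at level $j$, choose a core $\{w,w\pm e_1\}$ that avoids $x$ and $b$. Apply (17), with $e_0$ the parent bond and $s=s_j$. This lowers the deficit of the parent by $s_j$. It raises the deficit of every other spoke by $\eta s_j=3s_{j+1}$, at an additive cost $p$.

A bond is the parent of at most two sites, and these have the same level $j$. Before that level is treated, its deficit is at least $3s_j$. For $j=0$ this holds because it is a seed. For $j\ge1$ it acquired this deficit when its endpoint of level $j-1$ was treated. Every parent therefore ends with deficit at least $s_j$.

Every other bond of $S'$ is a seed or touches a treated site, and its deficit never falls. Each bond is altered a bounded number of times, so the couplings stay in $[\lambda_-,\lambda_+]$ when $K$ is large.

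After at most $C\ell^3$ steps, every bond of $S'$ has deficit at least

$$
s_{n_0+1}\ge K^{-q}\sigma^2,\qquad q=(q_0+2)(n_0+2).
$$

If $c$ in (3) is small enough, this is at least $J_e/T-J_e/T'$. All couplings are then at most $J_e/T'$, and fact (i) gives (18).

### B. Phase Correlations

Fix $y$ and write $\bar G(x)=\mathbb E\,G_\omega(x,y)$. Suppose that $\|x-y\|>\ell+4$, and let $S$ be the box of radius $\ell$ about $x$. Let $\mathcal B$ be the event that some block with a bond in $S$ is strong. Its probability is at most $C\ell^3p$.

If $\mathcal B$ does not occur, the couplings in $S$ are weak, and we apply (9) to $S$. By (10) and (18),

$$
\sum_{\|b-x\|=\ell}G^S_{\rm weak}(x,b)\le\tfrac18+C\ell^5p.
$$

If $\mathcal B$ occurs, we apply (9) from the other end, to $S''=\{z:\|z-x\|\ge\ell+4\}$. This gives

$$
G_\omega(x,y)\le\sum_{\|b-x\|=\ell+4}G^{S''}_\omega(y,b).
$$

A block has diameter 3, so the right side is independent of $\mathcal B$. Each of its terms has mean at most $\bar G(b)$, by fact (i).

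Adding the two contributions,

$$
\bar G(x)\le\Big(\tfrac18+C\ell^5p\Big)\max_{\|b-x\|\le\ell+4}\bar G(b)\le\tfrac12\max_{\|b-x\|\le\ell+4}\bar G(b).
$$

Since $\bar G\le1$, iteration yields, for all $x$ and $y$,

$$
\mathbb E\,G_\omega(x,y)\le2\cdot2^{-\|x-y\|/(\ell+4)}. \tag{19}
$$

Choosing the cores to avoid $x$ and $y$, and using (16), proves the first half of (4).

### C. The Helicity Modulus $\gamma_{zz}$

We have $Z_f(\Delta)={\rm Tr}\,(\mathcal T^{L_z}e^{i\Delta\mathcal N})$, where $\mathcal T$ is the transfer operator between layers and $\mathcal N$ generates global phase rotations. These operators commute. Also, $\mathcal T$ is positive, because the vertical bond weight has positive Fourier coefficients. Thus $Z_f(\Delta)/Z_f(0)$ is a characteristic function, and $\gamma_{zz}\ge0$.

For the upper bound, choose two seams a distance $\lfloor L_z/2\rfloor$ apart, and a family of blocks that avoids them. On the first seam, twist the mixed system by $t-t'$ and the frustrated system by $t+t'$. This replaces $a_e$ by $a_e-t$ and $b_e$ by $b_e-t'$ on that seam.

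The rest of the joint weight is a positive kernel once the cores are integrated out. Expanding the seam factors therefore shows that

$$
B(t,t')=Z_{\rm mix}(t-t')\,Z_f(t+t')
$$

is a positive semidefinite function of $(t,t')$. The Cauchy–Schwarz inequality $B(t,-t)^2\le B(t,t)B(-t,-t)$, at $t=\Delta/2$, reads

$$
\Big[\frac{Z_{\rm mix}(\Delta)}{Z_{\rm mix}(0)}\Big]^2\le\frac{Z_f(\Delta)Z_f(-\Delta)}{Z_f(0)^2}.
$$

At order $\Delta^2$ this gives

$$
-(\ln Z_f)''(0)\le-(\ln Z_{\rm mix})''(0). \tag{20}
$$

If both seams are twisted, $Z_{\rm mix}$ depends only on the sum of the twists. Differentiating once with respect to each gives

$$
(\ln Z_{\rm mix})''(0)=\langle I_1I_2\rangle_{\rm mix},\qquad I_j=\frac{J_z}{T}\sum_{\langle xy\rangle\in\,\text{seam }j}\sin(\theta_x-\theta_y).
$$

Here we used $\langle I_j\rangle_{\rm mix}=0$.

The product $I_1I_2$ is a sum of $4L^4$ terms of the form $\pm(J_z/T)^2\sin\theta_x\sin\theta_{x'}\cos\theta_y\cos\theta_{y'}$, with $x$ and $x'$ on different seams. Fix $\omega$ and condition on all the cosines. The signs of the sines then form an Ising ferromagnet, so the conditional mean of $\sin\theta_x\sin\theta_{x'}$ is nonnegative. Consequently

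$$
|\langle\sin\theta_x\sin\theta_{x'}\cos\theta_y\cos\theta_{y'}\rangle_\omega|\le\langle\sin\theta_x\sin\theta_{x'}\rangle_\omega=\tfrac12G_\omega(x,x').
$$

Since $\|x-x'\|\ge L_z/2-2$, Eqs. (2), (16), (19) and (20) give the second half of (4). The Theorem is proved. ∎

### D. The Shift of $T_\ell$

With an empty family of blocks, Secs. V B and V C apply at any $T>T_{XY}$, taking $T'=T$. So only temperatures $T\le T_{XY}$ are in question.

Assume (5). Put $\Lambda=\ln(4/\sigma)$ and

$$
T'=T_{XY}(1+t),\qquad t=c_1\sigma^2/\Lambda^q,\qquad 0<c_1<1.
$$

Then $1+\ln\chi'\le\text{const}\times\Lambda\,(1+\ln c_1^{-1})$. Since $c_1(1+\ln c_1^{-1})^q\to0$ as $c_1\to0$, a small enough $c_1$ makes the right side of (3) at least $2t$, for every $f$.

The Theorem then covers all temperatures from $T'$ down to $T_{XY}(1+t)(1-2t)$, which is below $T_{XY}(1-t)$. This proves (6). ∎

The strict inequality $T_\ell(f)<T_{XY}$ needs much less than (5). By (3), it can fail only if

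$$
\chi(T)\ge\exp\big[c_f\,(T-T_{XY})^{-1/q}\big]
$$

for some $c_f>0$ and all $T$ just above $T_{XY}$.

## VI. Discussion

The logarithm in (3) comes from the cutoff $K$. A continuous phase has infinitely many harmonics. The Lemma handles the first $K$ of them at a cost polynomial in $K$, and assigns the rest to strong blocks. These blocks must be rare on the scale $\ell$, which forces $K\sim\ln\chi'$. This is the only reason a growth condition on $\chi$ is needed.

For discretized phases no such condition is needed. Let $\theta_x$ take $m$ equally spaced values, with $m$ odd and $m>2n_*$. The substitution of Sec. II B is then a bijection. In Step 2, the term $\mathcal P_{n_*}$ can be isolated by a discrete Fourier sum over the $m$ shifts $(\alpha_y,\alpha_{y'})\to(\alpha_y+t,\alpha_{y'}+2t)$.

In this case $\Psi$ is a bounded function on a finite set, and so is a polynomial of bounded degree and size, uniformly in $M$ and $N$. Step 3 gives $[\Phi_{MN}]^2\le C_m\sigma^{-2}Q_0$ in case (a), and $[\Phi_{MN}]^2\le C_m(Q_0+Q_1)$ in case (b). The Lemma thus holds with a constant $\eta$ and no strong blocks. Applying Sec. V A to the whole torus gives

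$$
|G_f(x,y;T)|\le G_0(x,y;T')\qquad\text{for }\|x-y\|\ge10,\quad 0\le1-T/T'\le c_m\sigma^2,
$$

with $T'$ in any fixed compact range. For these clock models, the field unconditionally lowers the threshold for exponential decay of $G$ by at least a constant times $\sigma^2$.

Our result has three limitations. First, the power $f^2$ reflects the use of flux through a single triangle. Reaching $f^{1/(2\nu)}$ would presumably require blocks as large as the vortex spacing. Second, the constants and the exponent $q$ are very poor, so (6) gives no useful number at the fields simulated in Ref. [3]. Third, we obtain no lower bound on $T_\ell$, and we do not locate $T_m$.

## VII. Other Recent Work

The later simulations [4,5] dispute the intermediate line liquid of Refs. [2,3]. Our bound does not depend on how that question is settled. In the region (3) it excludes any phase with long-range or power-law coherence or with $\gamma_{zz}>0$, whether the vortices are ordered or not.

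The strategy of exchanging one local perturbation for another goes back to Aizenman and Grimmett [12]. It has been used to prove strict inequalities for frustrated random-cluster models [13]. Those arguments rely on a positive bond representation with finitely many local states. The Lemma supplies a substitute for continuous phases in a gauge field.

The Cauchy–Schwarz step in Sec. V C is the analog of an inequality of Regev and Stephens-Davidowitz for lattice Gaussians [14]. Pei [15] has recently compared diluted XY models with weaker uniform ones. That comparison limits how far disorder can lower the transition, whereas here we need to show that the transition is lowered.

## VIII. Conclusions

We have proved an upper bound, Eq. (3), on the region of phase coherence in the frustrated 3D XY model, in terms of the flux and the zero-field susceptibility. If the zero-field susceptibility exponent is finite, an arbitrarily weak field destroys coherence along the field both at $T_{XY}$ and in an interval below it. The width of this interval is at least of order $f^2/|\ln f|^q$. Proving (5), and closing the gap between this bound and the scaling law $f^{1/(2\nu)}$, remain open.

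## References

[1] E. Zeldov *et al.*, Nature **375**, 373 (1995); A. Schilling *et al.*, Nature **382**, 791 (1996).

[2] Y.-H. Li and S. Teitel, Phys. Rev. B **47**, 359 (1993).

[3] S. Ryu and D. Stroud, "Nature of the low field transition in the mixed state of high temperature superconductors," arXiv:cond-mat/9712246.

[4] X. Hu, S. Miyashita and M. Tachiki, Phys. Rev. Lett. **79**, 3498 (1997); A. K. Nguyen and A. Sudbø, arXiv:cond-mat/9712264.

[5] S.-K. Chin, A. K. Nguyen and A. Sudbø, arXiv:cond-mat/9809115; P. Olsson and S. Teitel, arXiv:cond-mat/9810169.

[6] D. S. Fisher, M. P. A. Fisher and D. A. Huse, Phys. Rev. B **43**, 130 (1991).

[7] A. Messager, S. Miracle-Solé and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978). See also the appendix of C. Garban and T. Spencer, arXiv:2109.01617.

[8] M. Campostrini, M. Hasenbusch, A. Pelissetto and E. Vicari, Phys. Rev. B **74**, 144506 (2006).

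[9] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976). Their result for the cubic lattice extends to the present lattice by fact (i).

[10] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[11] E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980). See also D. van Engelenburg and M. Lis, arXiv:2110.09465.

[12] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[13] M. Campanino, Markov Process. Related Fields **4**, 395 (1998); E. De Santis and A. Gandolfi, Ann. Probab. **27**, 1781 (1999).

[14] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[15] Y. R. Pei, "Correlation comparisons and critical curves for disordered XY models," arXiv:2609.14201.
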